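\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NRP}{\mathbf{NRP}}
\newcommand{\Fb}[1]{\overline{\mathcal{F}^{[d]}}(#1^{[d]})}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Sharp saturation theorems for a measure]{Sharp saturation theorems for a measure along cubes, progressions and polynomials}
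\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a minimal action of an arbitrary group on a compact metric space, we determine the orbit closure of every diagonal point under the face cubegroup of dimension $d$. It follows that all points above a set of full measure in the maximal factor of order $d-1$ are saturated along cubes with respect to that factor. This is the optimal form of a theorem of Qiu and Yu. For $\Z$-actions we answer their question on arithmetic progressions affirmatively, again with the optimal factor, and we decide for which polynomials in one variable the answer remains positive. We also show that minimal systems of finite order are uniquely ergodic for every acting group, and we give applications to independence tuples.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the earlier work on saturation and the statements of our results.

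\subsection{Characteristic factors}\

Let $(X,T)$ be a minimal system. For $s\in\N\cup\{\infty\}$ let $\pi_s:X\to X_s$ be the map onto its maximal $s$-step pro-nilfactor \cite{HKM10,SY12,DDMSY13}. These factors are the topological analogues of those which control multiple ergodic averages \cite{HK05}. Glasner, Gutman and Ye \cite{GGY18} defined them for minimal actions $(X,G)$ of an arbitrary group.

By a \emph{family} we mean a tuple $P=(p_1,\ldots,p_d)$ of distinct non-zero polynomials in $\Z[n_1,\ldots,n_r]$ vanishing at $0$. We always put $p_0=0$. Set
\begin{align*}
L_x^P&=\overline{\{(T^{p_1(n)}x,\ldots,T^{p_d(n)}x):n\in\Z^r\}},\\
\Omega_s(P)&=\{x\in X:(\pi_s^{-1}(\pi_s(x)))^d\subseteq L_x^P\}.
\end{align*}
A saturation theorem asserts that $\Omega_s(P)$ is large. Results of this type originate with Glasner \cite{GE94}. For $P=(n,2n,\ldots,dn)$, Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} proved that $\Omega_\infty(P)$ is residual. This was extended to polynomials by Qiu \cite{Qi22} and by Huang, Shao and Ye \cite{HSY23}. Ye and Yu \cite{YY24} replaced $\infty$ by a finite step, which is $d-1$ for progressions; see also Kousek \cite{Ko26}. Along cubes of dimension $d$, generic saturation over $X_{d-1}$, up to almost one to one extensions, was studied by Cai and Shao \cite{CS19} and by \'Alvarez and Donoso \cite{AD25}. It was proved for all groups by \'Alvarez \cite{Al26}.

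A residual set may be null for every invariant measure, so these theorems do not describe almost every point. Qiu and Yu obtained a result which does, for the face cubegroup $\F^{[d]}$.

\begin{theorem}[{\cite[Theorem A]{QY23}}]\label{QY}
Let $(X,T)$ be a minimal system and $\mu$ an ergodic measure. For $\mu$-a.e.\ $x$, and for a residual set of $x$, one has
$\{x\}\times(\pi_\infty^{-1}(\pi_\infty(x)))^{2^d-1}\subseteq\Fb{x}$ for all $d\in\N$.
\end{theorem}

They asked whether also $\mu(\Omega_\infty(n,2n,\ldots,dn))=1$ for all $d$ \cite[Question 1.3]{QY23}.

Our first result computes $\Fb{x}$ at every point and for every group. We shall see that $X_{d-1}$ has a unique invariant probability measure $m$. Likewise, the space $\Q^{[d]}_y(X_{d-1})$ of cubes with first vertex $y$ has a unique $\F^{[d]}$-invariant probability measure $\lambda_y$.

\begin{Maintheorem}\label{A}
Let $G$ be any group, $(X,G)$ a minimal system, $d\geqslant2$ and $\pi=\pi_{d-1}$.
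\begin{enumerate}
\item Let $x\in X$, $y=\pi(x)$, and let $U_\epsilon\subseteq X$ be open for $\emptyset\neq\epsilon\subseteq\{1,\ldots,d\}$. Then
\[
\Fb{x}\cap\Big(\{x\}\times\prod_{\epsilon\neq\emptyset}U_\epsilon\Big)\neq\emptyset
\iff
\lambda_y\Big(\{y\}\times\prod_{\epsilon\neq\emptyset}\pi(U_\epsilon)\Big)>0.
\]
\item There is a dense $G_\delta$ set $\Omega^{[d]}\subseteq X_{d-1}$ with $m(\Omega^{[d]})=1$ such that every $x\in\pi^{-1}(\Omega^{[d]})$ satisfies
\begin{equation}\label{sat}
\{x\}\times(\pi^{-1}(\pi(x)))^{2^d-1}\subseteq\Fb{x}.
\end{equation}
\item If $\pi$ is open, then every $x\in X$ satisfies \eqref{sat} and $\Fb{x}=\Q_x^{[d]}(X)$.
\end{enumerate}
\end{Maintheorem}

Part (2) contains Theorem \ref{QY}, because the fibres of $\pi_\infty$ lie in those of $\pi_{d-1}$. The fibre in \eqref{sat} cannot be enlarged in any system, since $(x,x',\ldots,x')\in\Fb{x}$ forces $\pi(x')=\pi(x)$. The exceptional set cannot be removed either (Remark \ref{sturm}).

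Next we answer the question of Qiu and Yu.

\begin{Maintheorem}\label{B}
Let $(X,T)$ be a minimal system and $d\geqslant2$. Then $\Omega_{d-1}(n,2n,\ldots,dn)$ is a dense $G_\delta$ set which has full measure for every invariant probability measure.
\end{Maintheorem}

The step $d-1$ is optimal (Remark \ref{weyl}). If $(X,T)$ is topologically weakly mixing, the theorem says that $(T^nx,\ldots,T^{dn}x)_{n\in\Z}$ is dense in $X^d$ for a.e.\ $x$, whatever the invariant measure. For weakly mixing measures this is in \cite{KLOY}.

For polynomials, measure and category behave differently, and the obstruction is the rational spectrum. By an \emph{odometer} we mean a compact ring $K=\varprojlim\Z/N_t\Z$, possibly finite, with the map $z\mapsto z+1$ and the Haar measure $m_K$. The \emph{rational Kronecker factor} of an ergodic system is generated by the eigenfunctions whose eigenvalues are roots of unity. It is an odometer.

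\begin{Maintheorem}\label{C}
Let $P=(p_1,\ldots,p_d)$ be a family in one variable. There is $s\in\N$ such that for every odometer $K$ the following are equivalent.
\begin{enumerate}
\item $\mu(\Omega_s(P))=1$ for every minimal system and every ergodic measure $\mu$ on it with rational Kronecker factor $K$.
\item $\mu(\Omega_\infty(P))>0$ for all such systems and measures.
\item $m_K((p_i-p_j)(K))>0$ for all $0\leqslant i<j\leqslant d$.
\end{enumerate}
These conditions hold for all $K$ if and only if all $p_i$ are linear. They hold for all $P$ if only finitely many primes divide the numbers $N_t$; this covers totally ergodic measures.
\end{Maintheorem}

The positive results rest on one observation. When all but one of the sets in a multiple correlation are fixed, the correlation is the integral of a \emph{continuous} function over the remaining set. This lets us exchange the sets one at a time. Continuity of cubic dual functions on nilsystems is due to Host, Kra and Maass \cite{HKM10}, and continuous disintegrations over pro-nilfactors are a main tool of Kra, Moreira, Richter and Robertson \cite{KMRR}. Ergodic characteristic factors and multiple recurrence were used in \cite{YY24,Ko26} to pass from $X_\infty$ to a factor of finite step.

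\subsection{Applications}\

The same continuity gives the following result, which is used in the proof of Theorem \ref{A}(2).

\begin{Maintheorem}\label{D}
For every group $G$, every minimal system $(Y,G)$ of finite order has exactly one invariant probability measure.
\end{Maintheorem}

The problem was raised in \cite[Question 10.3]{GGY18}. For finitely generated groups the result follows from the representation of $Y$ as an inverse limit of nilsystems. Ackelsberg, Jamneshan and Shalom \cite{AJS26} recently proved it for countable abelian groups by a different method.

We turn to independence. Let $x_1,\ldots,x_k$, $k\geqslant2$, be distinct points of a minimal system $(X,T)$. We call them \emph{independent along} linear forms $q_1,\ldots,q_e$ on $\Z^r$ if for all neighborhoods $U_i$ of $x_i$ there is $n\in\N^r$ such that
\[
\bigcap_{a=1}^eT^{-q_a(n)}U_{\sigma(a)}\neq\emptyset
\quad\text{for every }\sigma:\{1,\ldots,e\}\to\{1,\ldots,k\}.
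\]
They form an \emph{$\mathrm{Ind}_{ap}$-tuple} if they are independent along $n,2n,\ldots,tn$ for every $t$. They form an \emph{$\mathrm{IN}^{[d]}$-tuple} if, for every $t$, they are independent along the forms $\sum_{j\in\epsilon}n_{i,j}$, where $1\leqslant i\leqslant t$ and $\emptyset\neq\epsilon\subseteq\{1,\ldots,d\}$. For any acting group, we say that they form an \emph{$\mathrm{Ind}_{fip}$-tuple} if $\{x_1,\ldots,x_k\}^{[d]}\subseteq\Q^{[d]}(X)$ for all $d$. For $\Z$ this agrees with the usual notion, as shown in \cite{QY23}.

\begin{Maintheorem}\label{E}
Let $(X,G)$ be a minimal system. Consider one of the following kinds of tuples, together with the factor map $\pi:X\to Y$ indicated:
\begin{enumerate}
\item[(a)] $\mathrm{Ind}_{fip}$-tuples and $\pi=\pi_\infty$, where $G$ is arbitrary;
\item[(b)] $\mathrm{IN}^{[d]}$-tuples and $\pi=\pi_d$, where $G=\Z$ and $d\in\N$;
\item[(c)] $\mathrm{Ind}_{ap}$-tuples and $\pi=\pi_\infty$, where $G=\Z$.
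\end{enumerate}
Then for almost every $y\in Y$, all tuples of distinct points of $\pi^{-1}(y)$ are of this kind. If $X$ has no such tuple of length $k+1$, then there is $j\leqslant k$ such that almost every fibre of $\pi$ has exactly $j$ points, and $X$ has at most $j$ ergodic measures.
\end{Maintheorem}

Case (a) for $G=\Z$ is \cite[Theorem B]{QY23}. In cases (b) and (c), the absence of pairs was known to make $\pi$ almost one to one; see \cite{Qi21} and \cite{Al26} respectively. Theorem \ref{E} shows that $\pi$ is then one to one almost everywhere. For case (b) with $d=1$, see \cite{FGJO21,LXZ25}.

\medskip

Section 2 lists the known results that we use. In Section 3 we construct the cubic measures and prove Theorem \ref{D}. Theorem \ref{A} is proved in Section 4, Theorems \ref{B} and \ref{C} in Section 5, and Theorem \ref{E} in Section 6.

\section{Preliminaries}

\subsection{Dynamical systems}\

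A \emph{system} $(X,G)$ is an action of a group $G$ by homeomorphisms on a compact metric space. Invariant measures are Borel probability measures, and the ergodic ones are the extreme ones.

A factor map $\pi$ between minimal systems is semi-open: images of non-empty open sets have non-empty interior. Hence
\begin{equation}\label{semi}
\pi(U)\subseteq\overline{\operatorname{int}\pi(U)}\quad\text{for every open set }U.
\end{equation}
The set $\pi(U)$ is $\sigma$-compact, so it is Borel.

We use the following standard facts on the enveloping semigroup $E(X,G)$; see \cite{Au88,HS98}. An idempotent $u$ is \emph{minimal}, that is, it belongs to a minimal left ideal, if and only if $u$ is the only idempotent $e$ with $eu=ue=e$. A point fixed by a minimal idempotent has minimal orbit closure. Idempotents $u,v$ in the same minimal left ideal satisfy $uv=u$. In a minimal system, each point is fixed by some idempotent of any given minimal left ideal. Finally, $x$ and $ux$ are proximal for every idempotent $u$.

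\subsection{Dynamical cubespaces}\

Write $[d]=\{1,\ldots,d\}$, identify $\{0,1\}^d$ with the set of subsets of $[d]$, and put $X^{[d]}=X^{\{0,1\}^d}$. For $g\in G$ and $j\in[d]$, let $g^{(j)}\in G^{[d]}$ have the entry $g$ at the vertices $\epsilon\ni j$ and the identity elsewhere. These elements generate the \emph{face cubegroup} $\F^{[d]}$. Together with the diagonal of $G^{[d]}$ they generate $\G^{[d]}$.

Let $x^{[d]}=(x,\ldots,x)$ and let $\Fb{x}$ be its orbit closure under $\F^{[d]}$. Put
\[
\Q^{[d]}(X)=\overline{\{gx^{[d]}:g\in\G^{[d]},\,x\in X\}},\qquad
\Q_x^{[d]}(X)=\{\bc\in\Q^{[d]}(X):c_\emptyset=x\}.
\]
The set $\Q^{[d]}(X)$ is invariant under the symmetries of $\{0,1\}^d$, and a factor map $X\to Y$ sends it onto $\Q^{[d]}(Y)$.

A pair $(x,x')$ belongs to $\NRP^{[s]}$ if $(x,\ldots,x,x')\in\Q^{[s+1]}(X)$. A minimal system has \emph{order $s$} if this relation is the diagonal. Thus a system of order $0$ is a point. For minimal $\Z$-systems, $\NRP^{[s]}$ is the regionally proximal relation of order $s$ \cite{SY12}.

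\begin{theorem}[\cite{GGY18}; \cite{SY12} for abelian groups]\label{ggy}
Let $(X,G)$ be minimal.
\begin{enumerate}
\item $(\Q^{[d]}(X),\G^{[d]})$ is minimal. For every $x$, the set $\Fb{x}$ is the unique $\F^{[d]}$-minimal subset of $\Q^{[d]}_x(X)$.
\item The relations $\NRP^{[s]}$ are closed invariant equivalence relations. They decrease with $s$ and contain all proximal pairs. The factor $X_s=X/\NRP^{[s]}$ has order $s$.
\end{enumerate}
\end{theorem}

We put $X_\infty=\varprojlim X_s$. A system $Y$ of finite order is distal by (2), so (1) gives
\begin{equation}\label{distal}
\Q^{[d]}_y(Y)=\Fb{y}\quad\text{for all }y\in Y.
\end{equation}

\begin{lemma}\label{sub}
If $(Y,G)$ is minimal of order $s$, then so are $(\Q^{[d]}(Y),\G^{[d]})$ and $(\Q_y^{[d]}(Y),\F^{[d]})$.
\end{lemma}

\begin{proof}
Both systems are minimal by Theorem \ref{ggy} and \eqref{distal}. Each coordinate projection to $Y$ is equivariant with respect to the corresponding coordinate homomorphism into $G$. It therefore maps cubes to cubes, and $\NRP^{[s]}$ into $\NRP^{[s]}(Y)$. So two related points agree in every coordinate.
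\end{proof}

The next statement is the weak structure theorem of Antol\'in Camarena and Szegedy \cite{ACS} in dynamical form. See \cite[Section 7]{GGY18} and \cite[Theorem 5.4]{GMV20}.

\begin{theorem}\label{weak}
Let $(Y,G)$ be minimal of order $s$. Its factors $Y=Y_s\to\cdots\to Y_0=\{\ast\}$ have the following properties for $1\leqslant i\leqslant s$.
\begin{enumerate}
\item A compact abelian group $A_i$ acts continuously and freely on $Y_i$. This action commutes with $G$, and $Y_{i-1}=Y_i/A_i$.
\item For each $n$, the fibres of $\Q^{[n]}(Y_i)\to\Q^{[n]}(Y_{i-1})$ are the orbits of the compact group $\Pi_i\leqslant A_i^{[n]}$ of polynomial maps of degree at most $i$. These are the maps $\epsilon\mapsto\sum_{\alpha\subseteq\epsilon,\,|\alpha|\leqslant i}a_\alpha$ with $a_\alpha\in A_i$.
\end{enumerate}
\end{theorem}

\subsection{Multiple ergodic averages}\

We write $\E_n$ for the limit of averages along F{\o}lner sequences of $\Z^r$. The limits below exist along every such sequence. In particular they may be computed along boxes in which a chosen group of variables grows as fast as we please.

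Let $(X,\mu,T)$ be ergodic. By \cite{HK05}, its Host--Kra factor $\mathcal Z_s$ is given by a measurable factor map $\phi:X\to Z$, where $Z$ is a topological inverse limit of minimal $s$-step nilsystems. The system $Z$ is minimal and uniquely ergodic.

For a family $P$ and real functions $f_0,\ldots,f_d\in L^\infty(\mu)$, put
\[
D_i=\E_n\prod_{j\neq i}f_j\circ T^{p_j(n)-p_i(n)},\qquad
\Lambda(f_0,\ldots,f_d)=\E_n\int\prod_{j=0}^df_j\circ T^{p_j(n)}\dd\mu.
\]
The first limit exists in $L^2(\mu)$ by \cite{Le05a}, and $\Lambda(f_0,\ldots,f_d)=\int f_iD_i\dd\mu$ for each $i$. We call $s\in\N$ \emph{characteristic} for $P$ if, in every ergodic system, $\Lambda$ vanishes as soon as one of the $f_i$ is orthogonal to $L^2(\mathcal Z_s)$.

\begin{theorem}\label{erg}
\leavevmode
\begin{enumerate}
\item \cite{Le05a} Every family has a characteristic $s\in\N$.
\item \cite{HK05} For $d\geqslant2$, the number $d-1$ is characteristic for $(n,2n,\ldots,dn)$ and for the cubic family $(\sum_{j\in\epsilon}n_j)_{\emptyset\neq\epsilon\subseteq[d]}$.
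\item \cite{BL96,BLL08} For every family, $\mu(B)>0$ implies $\Lambda(\one_B,\ldots,\one_B)>0$.
\end{enumerate}
\end{theorem}

\subsection{Nilsystems}\

\begin{theorem}[\cite{Le05b}]\label{equi}
Let $L/\Gamma$ be a nilmanifold, $g:\Z^r\to L$ a polynomial map and $w_0\in L/\Gamma$. Then $\E_n\delta_{g(n)w_0}$ exists in the weak$^*$ topology. It is a convex combination of the $H$-invariant probability measures on finitely many closed orbits of a closed connected subgroup $H\leqslant L$.
\end{theorem}

\begin{theorem}[\cite{HSY16}]\label{bohr}
Let $(X,T)$ be minimal, $\pi_s(x)=\pi_s(x')$, and let $U$ be a neighborhood of $x'$. Let $V$ be a neighborhood of a point $z$ in an $s$-step nilsystem. Then $T^nx\in U$ and $T^nz\in V$ for some $n\in\Z$.
\end{theorem}

This is the statement that the return times of $x$ to $U$ meet every $\mathrm{Nil}_s$ $\mathrm{Bohr}_0$-set. It extends at once to points $z$ of inverse limits of $s$-step nilsystems.

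\section{Cubic measures and proof of Theorem \ref{D}}

In this section $(Y,G)$ is minimal of order $s$, and the notation is that of Theorem \ref{weak}. Choose a random point of $Y$ by going up the tower, taking at each level a uniformly distributed point in the $A_i$-orbit above the previous one. Its law $m$ is $G$-invariant, and so has full support.

\subsection{Cubes with prescribed vertices}\

We need the Haar measures of nilspace theory \cite{ACS,Ca17} with up to three vertices prescribed. We include the construction.

Fix $n\geqslant2$ and $S\subseteq\{0,1\}^n$ with $|S|\leqslant3$. Then
\begin{equation}\label{onto}
\text{the restriction map }\Pi_i\to A_i^S\text{ is onto for }1\leqslant i\leqslant s.
\end{equation}
To see this, it suffices to find, for distinct vertices $\alpha,\beta,\gamma$, an integer affine function equal to $1$ at $\alpha$ and to $0$ at $\beta$ and $\gamma$. After a reflection we may assume $\alpha=\emptyset$. If there is $j\in\beta\cap\gamma$, take $1-\epsilon_j$. Otherwise take $1-\epsilon_j-\epsilon_l$ with $j\in\beta$ and $l\in\gamma$. We denote the kernel of the map in \eqref{onto} by $\Pi_i(S)$.

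Let $\bt\in Y^S$. We choose random cubes $\bc^i\in\Q^{[n]}(Y_i)$ which agree on $S$ with the image of $\bt$, starting from the unique cube $\bc^0$. By Theorem \ref{weak} and \eqref{onto}, the possible choices of $\bc^i$ above $\bc^{i-1}$ form exactly one orbit of $\Pi_i(S)$. We choose $\bc^i$ uniformly in this orbit. Let $\lambda_\bt$ be the law of $\bc^s$.

We write $\lambda^{[n]}$ for this measure when $S=\emptyset$, and $\lambda_y$ when the only prescribed value is $c_\emptyset=y$. As $G$ commutes with each $A_i$, the measure $\lambda^{[n]}$ is $\G^{[n]}$-invariant and $\lambda_y$ is $\F^{[n]}$-invariant.

\begin{lemma}\label{haar}
Suppose that $|S|\leqslant2$.
\begin{enumerate}
\item Let $\omega\notin S$, and let $(\bt,z)$ extend $\bt$ by the value $z$ at $\omega$. Then $\lambda_\bt=\int_Y\lambda_{(\bt,z)}\dd m(z)$. In particular, the $\omega$-marginal of $\lambda_\bt$ is $m$.
\item For all bounded Borel functions $f_\epsilon$ on $Y$, the function
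\[
\bt\mapsto\int\prod_{\epsilon\notin S}f_\epsilon(c_\epsilon)\dd\lambda_\bt(\bc)
\]
is continuous on $Y^S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{onto}, evaluation at $\omega$ maps $\Pi_i(S)$ onto $A_i$ with kernel $\Pi_i(S\cup\{\omega\})$. So $\bc^i$ can be chosen in two stages. First choose $z_i=c^i_\omega$ uniformly in the $A_i$-orbit above $z_{i-1}$. Then choose $\bc^i$ uniformly in the resulting orbit of $\Pi_i(S\cup\{\omega\})$. The law of the first choice depends only on $z_{i-1}$, so all the first choices can be made in advance. They produce a point $z$ with law $m$, and the second choices then produce a cube with law $\lambda_{(\bt,z)}$.

(2) Let $R_i$ be the compact space of pairs $(\bt,\bc)\in Y^S\times\Q^{[n]}(Y_i)$ such that $\bc$ agrees on $S$ with the image of $\bt$. Then $R_0=Y^S$ and $R_{i-1}=R_i/\Pi_i(S)$. Averaging over $\Pi_i(S)$ maps $C(R_i)$ into $C(R_{i-1})$, and integration against $\lambda_\bt$ is the composition of these averages. This proves the claim for continuous $f_\epsilon$.

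In general we may assume $|f_\epsilon|\leqslant1$. Replace each $f_\epsilon$ by a continuous $f'_\epsilon$ with $|f'_\epsilon|\leqslant 1$. By (1), the integral changes by at most $\sum_\epsilon\|f_\epsilon-f'_\epsilon\|_{L^1(m)}$ for every $\bt$. So our function is a uniform limit of continuous functions.
\end{proof}

\subsection{Unique ergodicity}\

The first step below is an instance of the automatic continuity of measurable nilspace morphisms \cite{ACS,Ca17}. The second is a form of Furstenberg's criterion for group extensions \cite{Fu61}.

\begin{proof}[Proof of Theorem \ref{D}]
We use induction on $s$, for all groups simultaneously. The case $s=0$ is trivial. Let $s\geqslant1$, $A=A_s$ and $n=s+1$. By the inductive hypothesis and Lemma \ref{sub}, both $(Y_{s-1},G)$ and $(\Q^{[n]}(Y_{s-1}),\G^{[n]})$ are uniquely ergodic. Hence their invariant $L^2$ functions are constant.

\medskip
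\noindent{\bf Step 1:} Every $G$-invariant function in $L^2(m)$ is constant.

The compact abelian group $A$ acts unitarily on the space of such functions. So it suffices to treat an invariant $f\neq0$ with $f\circ a=\chi(a)f$ for a character $\chi$ of $A$. The function $|f|$ descends to $Y_{s-1}$ and is thus constant, say $|f|=1$. On $(\Q^{[n]}(Y),\lambda^{[n]})$ consider
\[
\Delta f(\bc)=\prod_{\epsilon\subseteq[n]}f(c_\epsilon)^{(-1)^{|\epsilon|}}.
\]
All marginals of $\lambda^{[n]}$ equal $m$, so $\Delta f$ is well defined and $\G^{[n]}$-invariant. It is also $\Pi_s$-invariant, because a polynomial of degree at most $s$ has zero alternating sum on $\{0,1\}^{s+1}$. It therefore descends to an invariant function on $\Q^{[n]}(Y_{s-1})$, and equals a constant $\kappa$ almost everywhere. By Lemma \ref{haar}(1),
\[
f(y)=\kappa\int\prod_{\epsilon\neq\emptyset}f(c_\epsilon)^{-(-1)^{|\epsilon|}}\dd\lambda_y(\bc)
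\quad\text{for $m$-a.e. }y.
\]
The right side is continuous by Lemma \ref{haar}(2). It is $G$-invariant everywhere, since $m$ has full support. By minimality it is constant.

\medskip
\noindent{\bf Step 2:} Every invariant measure $\nu$ equals $m$.

The measures $\nu$ and $m$ have the same image on $Y_{s-1}$, so $\int_Aa_*\nu\dd a=m$. Let $\psi\geqslant0$ be a continuous function on $A$ with integral $1$. Then $\nu_\psi=\int_A\psi(a)a_*\nu\dd a$ is $G$-invariant and $\nu_\psi\leqslant\|\psi\|_\infty m$. Its density is constant by Step 1, so $\nu_\psi=m$. Letting $\psi$ run through an approximate identity gives $\nu=m$.
\end{proof}

By Theorem \ref{D} and Lemma \ref{sub}, the measures $\lambda^{[d]}$ and $\lambda_y$ are the unique invariant measures of the minimal systems $\Q^{[d]}(Y)$ and $\Q_y^{[d]}(Y)$. In particular they have full support in these spaces.

\begin{lemma}\label{rec}
If $B\subseteq Y$ is Borel and $m(B)>0$, then $\lambda^{[d]}(B^{[d]})>0$.
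\end{lemma}

\begin{proof}
Consider maps $\iota:\{0,1\}^d\to\{0,1\}^n$ of the form $\iota(\eta)=\alpha_0\cup\bigcup_{j\in\eta}\alpha_j$, where $\alpha_0,\ldots,\alpha_d\subseteq[n]$ are disjoint and $\alpha_1,\ldots,\alpha_d$ are non-empty. By the multidimensional Sperner theorem \cite{GRS99}, if $n$ is large, then every subset of $\{0,1\}^n$ of density at least $m(B)$ contains the image of such a map.

Let $\bc$ have law $\lambda^{[n]}$. The density of $\{\epsilon:c_\epsilon\in B\}$ has mean $m(B)$, so it is at least $m(B)$ with positive probability. Thus for some fixed $\iota$ we have $\bc\circ\iota\in B^{[d]}$ with positive probability. Composition with $\iota$ maps $\G^{[n]}$ onto $\G^{[d]}$. So the law of $\bc\circ\iota$ is an invariant measure on $\Q^{[d]}(Y)$, and it must be $\lambda^{[d]}$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Fix a minimal system $(X,G)$ and $d\geqslant2$. Write $Y=X_{d-1}$ and $\pi=\pi_{d-1}$. All products below run over the non-empty sets $\epsilon\subseteq[d]$.

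\subsection{An intermediate proposition}\

The topological part of the proof is the following statement. It requires no genericity of $x$.

\begin{prop}\label{lift}
Let $x\in X$, $y=\pi(x)$, let $U_\epsilon\subseteq X$ be open, and put $O_\epsilon=\operatorname{int}\pi(U_\epsilon)$. If $\Q^{[d]}_y(Y)$ meets $\{y\}\times\prod O_\epsilon$, then $\Fb{x}$ meets $\{x\}\times\prod U_\epsilon$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{A} assuming Proposition \ref{lift}]
(1) The map $\Fb{x}\to\Q_y^{[d]}(Y)$ is a factor map of minimal $\F^{[d]}$-systems, so it is semi-open. Since $\lambda_y$ has full support, the left condition implies the right one.

For the converse, fix $\omega\neq\emptyset$ and Borel sets $B_\epsilon\subseteq Y$. By Lemma \ref{haar},
\[
\lambda_y\Big(\{y\}\times\prod B_\epsilon\Big)=\int_{B_\omega}D\dd m,
\qquad
D(z)=\int\prod_{\epsilon\neq\emptyset,\omega}\one_{B_\epsilon}(c_\epsilon)\dd\lambda_{(y,z)}(\bc),
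\]
and $D$ is continuous. Suppose that $B_\omega=\pi(U_\omega)$ and that the integral is positive. By \eqref{semi}, $D$ is positive at a point of $\overline{O_\omega}$, hence on a non-empty open subset of $O_\omega$. So the integral stays positive when $B_\omega$ is replaced by $O_\omega$.

Doing this for each $\omega$ in turn, we pass from $\lambda_y(\{y\}\times\prod\pi(U_\epsilon))>0$ to $\lambda_y(\{y\}\times\prod O_\epsilon)>0$. Proposition \ref{lift} now applies.

(2) Fix a countable base of $X$. For each choice of basic sets $V_\epsilon$, put
\[
B=\bigcap_{\epsilon\neq\emptyset}\pi(\overline{V_\epsilon}),\qquad N=\{y\in B:\lambda_y(B^{[d]})=0\}.
\]
The set $N$ is closed by Lemma \ref{haar}(2). Also $\lambda^{[d]}(N^{[d]})\leqslant\int_N\lambda_y(B^{[d]})\dd m(y)=0$, so $m(N)=0$ by Lemma \ref{rec}. Let $\Omega^{[d]}$ be the complement of the union of these countably many sets $N$. It is a $G_\delta$ set of full measure, and hence dense.

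Let $y\in\Omega^{[d]}$, let $x,x_\epsilon\in\pi^{-1}(y)$, and let $U_\epsilon$ be an open neighborhood of $x_\epsilon$. Choose basic sets with $x_\epsilon\in V_\epsilon\subseteq\overline{V_\epsilon}\subseteq U_\epsilon$. The corresponding set $B$ contains $y$, so $\lambda_y(B^{[d]})>0$. Since $B\subseteq\pi(U_\epsilon)$ for all $\epsilon$, part (1) shows that $\Fb{x}$ meets $\{x\}\times\prod U_\epsilon$. This proves \eqref{sat}.

(3) If $\pi$ is open, the sets $\pi(U_\epsilon)$ are open. By (1) and the full support of $\lambda_y$, the set $\Fb{x}$ then contains every point of $\{x\}\times X^{2^d-1}$ whose image lies in $\Q_y^{[d]}(Y)$. Both assertions follow.
\end{proof}

\subsection{A key lemma}\

We would like to change a single vertex $\omega$ of $x^{[d]}$ within its fibre without leaving $\Fb{x}$. This is not always possible, but it becomes so if the vertices below $\omega$ may also move. The use of idempotents on faces follows \cite{SY12,GGY18}.

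\begin{lemma}\label{tri}
Let $\pi(x')=\pi(x)$ and $\emptyset\neq\omega\subseteq[d]$. There is $\bc\in\Fb{x}$ such that $c_\omega=x'$, $c_\epsilon=x$ whenever $\epsilon\not\subseteq\omega$, and $\pi(c_\epsilon)=\pi(x)$ for all $\epsilon$.
\end{lemma}

\begin{proof}
Choose idempotents $u,v$ in one minimal left ideal of $E(X,G)$ with $ux=x$ and $vx'=x'$. Then $uv=u$ and $vu=v$.

The enveloping semigroup $\mathcal E$ of $(X^{[d]},\F^{[d]})$ is the closure of $\F^{[d]}$ in $E(X,G)^{[d]}$. It contains $u^{(j)}$ and $v^{(j)}$ for $j\in[d]$. Hence it contains their products
\[
\tilde u=(\mathrm{id},u,\ldots,u),\qquad\tilde v=(\mathrm{id},v,\ldots,v).
\]
If an idempotent $e\in\mathcal E$ satisfies $e\tilde u=\tilde ue=e$, then $e_\epsilon=u$ for all $\epsilon\neq\emptyset$ by the minimality of $u$. So $\tilde u$ is a minimal idempotent of $\mathcal E$.

By the definition of $\NRP^{[d-1]}$ and symmetry, the point with $x'$ at $\omega$ and $x$ elsewhere is a cube. Apply $u$ to all its coordinates. We get $\mathbf a\in\Q_x^{[d]}(X)$, with $ux'$ at $\omega$ and $x$ elsewhere. As $\tilde u\mathbf a=\mathbf a$, this point is $\F^{[d]}$-minimal. So $\mathbf a\in\Fb{x}$ by Theorem \ref{ggy}. Put
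\[
\bc=\Big(\prod_{j\notin\omega}u^{(j)}\Big)\tilde v\,\mathbf a\in\Fb{x}.
\]
Then $c_\omega=vux'=x'$, and $c_\epsilon=uvx=x$ for $\epsilon\not\subseteq\omega$. For $\emptyset\neq\epsilon\subsetneq\omega$ we have $c_\epsilon=vx$, which is proximal to $x$ and so lies in the same fibre.
\end{proof}

\subsection{Proof of Proposition \ref{lift}}\

List the non-empty subsets of $[d]$ as $\omega_1,\ldots,\omega_{2^d-1}$ in order of non-increasing size. For $0\leqslant t<2^d$, let $W_t$ be the open set of $\bc\in X^{[d]}$ such that
\[
c_{\omega_i}\in U_{\omega_i}\ \text{ for }i\leqslant t,\qquad
\pi(c_{\omega_i})\in O_{\omega_i}\ \text{ for }i>t.
\]
We show by induction that $\Fb{x}$ meets $W_t$. For $t=0$ this follows from the hypothesis and \eqref{distal}.

Suppose it holds for $t-1$, and put $\omega=\omega_t$. As $W_{t-1}$ is open, there is $g\in\F^{[d]}$ with $gx^{[d]}\in W_{t-1}$. Since $g_\omega y\in\pi(U_\omega)$, there is $x'\in\pi^{-1}(y)$ with $g_\omega x'\in U_\omega$. Take $\bc$ from Lemma \ref{tri}.

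For $i<t$ we have $\omega_i\not\subseteq\omega$, so $g\bc$ and $gx^{[d]}$ agree at $\omega_i$. They also have the same image in $Y^{[d]}$, and $(g\bc)_\omega\in U_\omega$. Thus $g\bc\in W_t\cap\Fb{x}$. The case $t=2^d-1$ is the proposition. \qed

\begin{remark}\label{sturm}
Let $\pi:X\to\mathbb T$ be a Sturmian system, and let $x^\pm$ be the two points above $0$. They have neighborhoods whose images lie in $[0,1/8]$ and $[-1/8,0]$ respectively. For $d=2$, the measure $\lambda_0$ is the law of $(0,a,b,a+b)$ with $a,b$ independent and uniform. By Theorem \ref{A}(1), the point $(x^+,x^+,x^+,x^-)$ is not in the face orbit closure of $(x^+)^{[2]}$. So \eqref{sat} fails at $x^+$.
\end{remark}

\section{Proofs of Theorems \ref{B} and \ref{C}}

\subsection{Two intermediate propositions}\

Let $K$ be an odometer and $q\in\Z[n_1,\ldots,n_r]$. We denote by $\nu_q$ the image of $m_K^r$ under $q:K^r\to K$. If $q$ is a non-zero linear form, then $\nu_q$ is the Haar measure of an open subgroup, so $\nu_q\ll m_K$.

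\begin{prop}\label{pos}
Let $(X,T)$ be minimal, and let $\mu$ be ergodic with rational Kronecker factor $K$. Let $s$ be characteristic for the family $P$, and assume that
\begin{equation}\label{ac}
\nu_{p_i-p_j}\ll m_K\quad\text{for all distinct }i,j\in\{0,\ldots,d\}.
\end{equation}
Then for $\mu$-a.e.\ $x$ and all open sets $U_1,\ldots,U_d$ meeting $\pi_s^{-1}(\pi_s(x))$,
\[
\limsup_{N\to\infty}\frac1{N^r}\big|\{n\in[N]^r:T^{p_i(n)}x\in U_i\text{ for all }i\in[d]\}\big|>0.
\]
In particular $\mu(\Omega_s(P))=1$.
\end{prop}

\begin{prop}\label{neg}
Let $P$ be a family in one variable, and let $K$ be an odometer with $m_K((p_i-p_j)(K))=0$ for some $0\leqslant i<j\leqslant d$. Then there are a minimal system $(X,T)$ and an ergodic measure $\mu$ such that $(X,\mu,T)$ is isomorphic to $K$ and $\mu(\Omega_\infty(P))=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{B} assuming Proposition \ref{pos}]
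For any $P$ and $s$, the set $\Omega_s(P)$ is $T$-invariant. It is also a $G_\delta$ set. Indeed, it is the intersection of the open sets
\[
\Big(X\setminus\bigcap_{i=1}^d\pi_s^{-1}(\pi_s(\overline{V_i}))\Big)\cup\bigcup_n\bigcap_{i=1}^dT^{-p_i(n)}U_i
\]
over all $U_i,V_i$ in a countable base with $\overline{V_i}\subseteq U_i$.

For $P=(n,\ldots,dn)$, condition \eqref{ac} holds and $d-1$ is characteristic. So $\Omega_{d-1}(P)$ has full measure for every ergodic measure, and then for every invariant measure by the ergodic decomposition. Being non-empty and invariant, it is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} assuming Propositions \ref{pos} and \ref{neg}]
Let $s$ be characteristic for $P$. Then (1) implies (2) because $\Omega_s(P)\subseteq\Omega_\infty(P)$, and (2) implies (3) by Proposition \ref{neg}. To deduce (1) from (3), it suffices to show that $\nu_q\ll m_K$ whenever $q\in\Z[n]$ is non-constant and $m_K(q(K))>0$.

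Write $K=\prod_\ell K_\ell$ over the primes $\ell$, where $K_\ell$ is $\Z_\ell$ or a finite quotient of it. Then $\nu_q$ is the product of the corresponding measures $\nu_{q,\ell}$. Each of these is absolutely continuous. This is clear if $K_\ell$ is finite. On $\Z_\ell$, outside the finitely many zeros of $q'$, the map $q$ locally multiplies distances by a positive constant, so preimages of null sets are null. This already gives \eqref{ac} for all $P$ when only finitely many $K_\ell$ are non-trivial.

Let $K'=\prod_{\ell>M}K_\ell$. In a finite quotient $\Z/N\Z$ of $K'$, each value of $q$ has probability at least $1/N$. Hence $\prod_{\ell>M}\nu_{q,\ell}$ dominates the restriction of $m_{K'}$ to $q(K')$. So $\nu_q$ dominates an absolutely continuous measure of mass $\prod_{\ell>M}m_{K_\ell}(q(K_\ell))$. This mass tends to $1$ as $M\to\infty$, because the full product is $m_K(q(K))>0$. Thus $\nu_q\ll m_K$, and the three conditions are equivalent.

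If all $p_i$ are linear, then (3) holds for every $K$. Suppose instead that $q=p_i$ has degree at least $2$, and take $K=\prod_\ell\Z_\ell$. If $q'$ has a root $a$ modulo $\ell$, then $q$ is constant modulo $\ell^2$ on $a+\ell\Z$. Hence $q(\Z_\ell)$ has measure at most $1-1/\ell+1/\ell^2$. By the Chebotarev density theorem, the sum of $1/\ell$ over these primes diverges. So $m_K(q(K))=0$, and (3) fails.
\end{proof}

\begin{remark}\label{weyl}
On $\mathbb T^{d-1}$ let $T(x_1,\ldots,x_{d-1})=(x_1+\alpha,x_2+x_1,\ldots,x_{d-1}+x_{d-2})$ with $\alpha$ irrational. Then $\sum_{i=0}^d(-1)^i\binom diT^{in}x=0$ for all $n$ and $x$. So for $P=(n,\ldots,dn)$, the relation $(x,\ldots,x,x')\in L_x^P$ forces $x'=x$. The fibres of $\pi_{d-2}$ are circles, and therefore $\Omega_{d-2}(P)=\emptyset$.
\end{remark}

\subsection{A key proposition}\

In this subsection and the next we keep the hypotheses of Proposition \ref{pos}. Let $\phi:X\to Z$ be the measurable factor map defining $\mathcal Z_s$. Note that $Z$ may be much larger than the topological factor $X_s$.

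\begin{prop}\label{cont}
Let $i\in\{0,\ldots,d\}$, and let $f_j\in L^\infty(\mu)$ for $j\neq i$. There is $F\in C(Z)$ with $D_i=F\circ\phi$ almost everywhere.
\end{prop}

\begin{proof}
\noindent{\bf Step 1: continuous functions on a nilsystem.}
Let $Z'=L/\Gamma$ be a minimal nilsystem with Haar measure $m'$, and let $g_0,\ldots,g_d\in C(Z')$. We show that the corresponding function $D_i$ on $Z'$ has a continuous version.

Fix $z_0\in Z'$ and apply Theorem \ref{equi} to the polynomial orbit
\[
(l,n)\mapsto(T^{l+p_0(n)}z_0,\ldots,T^{l+p_d(n)}z_0)\in(Z')^{d+1}.
\]
Its limit distribution is a finite sum $\theta=\sum_wa_w\theta_w$. Here $a_w>0$, and $\theta_w$ is the unique $H$-invariant probability measure on a closed orbit $Hw$ of a closed subgroup $H\leqslant L^{d+1}$. Averaging first over $l$ and using unique ergodicity gives
\[
\Lambda(g_0,\ldots,g_d)=\int g_0\otimes\cdots\otimes g_d\dd\theta.
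\]
In particular, the $i$-th marginal of $\theta$ is $m'$.

Let $H$ act on $Z'$ through the $i$-th coordinate. The orbit $Z_w=Hw_i$ is the projection of $Hw$, so it is compact and $m'(Z_w)\geqslant a_w>0$. An orbit of a Lie group is an immersed submanifold. Having positive measure, $Z_w$ has full dimension, and so it is open as well as closed.

Let $H'$ be the stabilizer of $w_i$ in $H$. It is nilpotent, so it preserves a probability measure $\rho$ on the compact fibre of $Hw\to Z_w$ above $w_i$. The formula $\rho_{w,hw_i}=h_*\rho$ defines a weak$^*$ continuous family of measures $\rho_{w,z}$, indexed by $z\in Z_w\cong H/H'$. Each $\rho_{w,z}$ is carried by the fibre above $z$. The average of this family with respect to $m'$ is $H$-invariant, so it equals $\theta_w$. Since $g_i$ is arbitrary, we conclude that
\[
D_i(z)=\sum_{w:\,z\in Z_w}\frac{a_w}{m'(Z_w)}\int\bigotimes_{j\neq i}g_j\dd\rho_{w,z}
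\quad\text{for a.e. }z.
\]
The right side is continuous.

\medskip
\noindent{\bf Step 2: a uniform estimate.}
Let $q=p_j-p_i$ with $j\neq i$, and let $\varphi$ be the density of $\nu_q$. Let $\kappa:X\to K$ be the measurable factor map. For $h\in L^\infty(\mu)$, write $\tilde h\circ\kappa$ for its conditional expectation on this factor. Then
\[
\E_n\,h(T^{q(n)}x)=\int_K\tilde h(\kappa(x)+z)\varphi(z)\dd m_K(z)\quad\text{in }L^2(\mu).
\]
Indeed, this is immediate when $h$ is a character of $K$. When $\tilde h=0$, the spectral measure of $h$ gives no mass to the roots of unity, and the left side vanishes by Weyl's equidistribution theorem. The general case follows by linearity and $L^2$ continuity. Consequently, if $0\leqslant h\leqslant2$, then for every $M>0$
\begin{equation}\label{unif}
\|\E_n\,h\circ T^{q(n)}\|_\infty\leqslant M\|h\|_1+2\int_{\{\varphi>M\}}\varphi\dd m_K.
\end{equation}
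So the left side tends to $0$ as $\|h\|_1\to0$.

\medskip
\noindent{\bf Step 3: the general case.}
We may assume $|f_j|\leqslant1$. As $s$ is characteristic, replacing each $f_j$ by its conditional expectation on $\mathcal Z_s$ does not change $\int f_iD_i\dd\mu$ for any $f_i$. Hence it does not change $D_i$, and we may assume that the $f_j$ are $\mathcal Z_s$-measurable.

Approximate $f_j$ in $L^1(\mu)$ by $g_j\circ\phi$, where the $g_j\in C(Z)$ are bounded by $1$ and factor through a common nilsystem. By Step 1, the corresponding function $D_i'$ lies in $C(Z)\circ\phi$. Moreover,
\[
|D_i-D_i'|\leqslant\sum_{j\neq i}\E_n\,|f_j-g_j\circ\phi|\circ T^{p_j(n)-p_i(n)}\quad\text{a.e.}
\]
By \eqref{unif}, $D_i$ lies in the $L^\infty(\mu)$-closure of $C(Z)\circ\phi$. This space is closed, because $\phi_*\mu$ has full support.
\end{proof}

\subsection{Proof of Proposition \ref{pos}}\

For an open set $U\subseteq X$, put $\widehat U=\pi_s^{-1}(\pi_s(U))$. The next lemma connects the measurable factor $Z$ with the topological factor $X_s$.

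\begin{lemma}\label{vanish}
Let $F\in C(Z)$. If $F\circ\phi=0$ a.e.\ on $U$, then $F\circ\phi=0$ a.e.\ on $\widehat U$.
\end{lemma}

\begin{proof}
Let $W\subseteq X\times Z$ be the support of the image of $\mu$ under $x\mapsto(x,\phi(x))$. It is $T\times T$-invariant and contains $(x,\phi(x))$ for a.e.\ $x$. Put $V=\{F\neq0\}$. The open set $U\times V$ is null, so it misses $W$.

Suppose that $(x,z)\in W\cap(\widehat U\times V)$. By Theorem \ref{bohr} there is $n$ with $(T^nx,T^nz)\in U\times V$, which contradicts the invariance of $W$. So $W$ also misses $\widehat U\times V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
It suffices to treat fixed sets $U_1,\ldots,U_d$ from a countable base. Let
\[
D=\E_n\prod_{i=1}^d\one_{U_i}\circ T^{p_i(n)},\qquad
B=\{x\in\widehat U_1\cap\cdots\cap\widehat U_d:D(x)=0\}.
\]
A subsequence of the averages over $[N]^r$ converges to $D$ almost everywhere. So we only have to show that $\mu(B)=0$.

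We claim that for $0\leqslant i\leqslant d$,
\[
\Lambda(\one_B,\one_{\widehat U_1},\ldots,\one_{\widehat U_i},\one_{U_{i+1}},\ldots,\one_{U_d})=0.
\]
For $i=0$ the left side is $\int_BD\dd\mu=0$. Suppose the claim holds for $i-1$. It says that $\int_{U_i}D_i\dd\mu=0$, where $D_i\geqslant0$ is formed from the other $d$ functions. By Proposition \ref{cont} and Lemma \ref{vanish}, we get $\int_{\widehat U_i}D_i\dd\mu=0$. This is the claim for $i$.

As $B\subseteq\widehat U_i$ for all $i$, the case $i=d$ gives $\Lambda(\one_B,\ldots,\one_B)=0$. So $\mu(B)=0$ by Theorem \ref{erg}(3).
\end{proof}

\subsection{Proof of Proposition \ref{neg}}\

The example is a variant of the usual construction of an irregular Toeplitz system. Put $q=p_j-p_i$ and $S=q(K)\cup(-q(K))$. This is a compact symmetric null set containing $0$. In particular $K$ is infinite, so points are null and $\Z$ embeds in $K$.

\medskip
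\noindent{\bf Step 1: the coding.}
We construct decreasing open subgroups $H_t$ of $K$, of index $N_t$, and sets $A_t,B_t,C_t$ which are unions of $H_t$-cosets and satisfy
\begin{equation}\label{inv}
(A_t+S)\cap B_t=\emptyset,\qquad((A_t\cup B_t)+S)\cap C_t=\emptyset.
\end{equation}
Start with $H_0=C_0=K$ and $A_0=B_0=\emptyset$.

Given stage $t$, let $I_t=\{-N_t,\ldots,2N_t\}\subseteq K$. In each $H_t$-coset $Q\subseteq C_t$ choose a point $a_Q\notin I_t$. Then choose in each such $Q$ a point $b_Q$ outside the null set $I_t\cup\bigcup_{Q'}(a_{Q'}+S)$. The set $R=I_t\cup\bigcup_Q(\{a_Q,b_Q\}+S)$ is compact and null. So there is an open subgroup $H_{t+1}\subseteq H_t$, of diameter at most $2^{-t}$, such that for all $Q,Q'$
\[
m_K(R+H_{t+1})\leqslant2^{-t-2},\qquad
a_Q,b_Q\notin I_t+H_{t+1},\qquad
b_Q\notin a_{Q'}+S+H_{t+1}.
\]
Put
\begin{gather*}
A_{t+1}=A_t\cup\bigcup_Q(a_Q+H_{t+1}),\qquad
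B_{t+1}=B_t\cup\bigcup_Q(b_Q+H_{t+1}),\\
C_{t+1}=C_t\setminus(R+H_{t+1}).
\end{gather*}
The new cosets lie in $C_t$ and $S$ is symmetric, so \eqref{inv} persists.

Let $A=\bigcup A_t$, $B=\bigcup B_t$ and $C=\bigcap C_t$. Then
\begin{equation}\label{ABC}
m_K(C)\geqslant\tfrac12,\qquad C\subseteq\overline A\cap\overline B,\qquad(A+S)\cap(B\cup C)=\emptyset.
\end{equation}
Define $f:K\to\{0,1,2\}$ to be $1$ on $A$, $2$ on $B$ and $0$ elsewhere. By construction, $f$ is constant on each $H_t$-coset outside $C_t$. It vanishes on $C$ and on each set $I_t\cap C_t$. Also $C\cap\Z=\emptyset$.

\medskip
\noindent{\bf Step 2: the system.}
Define $\Phi:K\to K\times\{0,1,2\}^\Z$ by $\Phi(z)=(z,(f(z+n))_{n\in\Z})$. Let $X=\overline{\Phi(K)}$, let $T$ be the product of $z\mapsto z+1$ and the shift, and let $\mu=\Phi_*m_K$. Then $(X,\mu,T)$ is isomorphic to $K$.

We check that $\Phi(0)$ has dense orbit. Given $z\in K$, choose integers $z_t\in[0,N_t)$ with $z_t\in z+H_t$. Fix $n\in\Z$. If $z+n\notin C$, then $f(z_t+n)=f(z+n)$ for large $t$. If $z+n\in C$, then $z_t+n\in I_t\cap C_t$ for large $t$, and both values are $0$. So $T^{z_t}\Phi(0)\to\Phi(z)$.

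Since $f$ is locally constant at every integer, $\Phi(0)$ is the only point of $X$ above $0$. Every minimal subset of $X$ projects onto $K$, so it contains $\Phi(0)$. Thus $X$ is minimal. The extension $X\to K$ has a one-point fibre, so it is proximal, and its fibres lie in those of $\pi_\infty$.

\medskip
\noindent{\bf Step 3: failure of saturation.}
Let $U,V\subseteq X$ be the open sets on which the symbol at position $0$ is $1$ and $2$ respectively. Let $z\in C$ and $x=\Phi(z)$. By \eqref{ABC} and compactness, the fibre above $z$ meets both $U$ and $V$.

If $i=0$, there is no $n$ with $T^{p_j(n)}x\in U$, because $z\notin A+S$. If $i\geqslant1$, there is no $n$ with $T^{p_i(n)}x\in U$ and $T^{p_j(n)}x\in V$, because $(A+S)\cap B=\emptyset$. In both cases $x\notin\Omega_\infty(P)$. So the invariant set $\Omega_\infty(P)$ has measure at most $1/2$, and by ergodicity it is null. \qed

\section{Proof of Theorem \ref{E}}

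In each case $Y$ has a unique invariant measure $m$. This follows from Theorem \ref{D}, since unique ergodicity passes to inverse limits.

\medskip
\noindent{\bf Claim 1:} For $m$-a.e.\ $y$, all tuples of distinct points of $\pi^{-1}(y)$ are of the stated kind.

\begin{proof}[Proof of Claim 1]
In case (a), almost every $y\in X_\infty$ projects into $\Omega^{[d]}$ for all $d\geqslant2$. Theorem \ref{A}(2) applies to every point above such a $y$, and gives $(\pi^{-1}(y))^{[d]}\subseteq\Q^{[d]}(X)$.

In cases (b) and (c), fix an ergodic measure $\mu$, a length $k$, and one of the countably many lists $q_1,\ldots,q_e$ in the definition. Introduce a new variable $l_\sigma$ for each $\sigma:[e]\to[k]$, and consider the family of linear forms
\[
P=\big(l_\sigma+q_a(n)\big)_{\sigma,a}.
\]
It satisfies \eqref{ac}. Let $s$ be characteristic for $P$, and let $x$ satisfy the conclusion of Proposition \ref{pos}. If open sets $U_1,\ldots,U_k$ meet $\pi_s^{-1}(\pi_s(x))$, then there are positive values of the variables with $T^{l_\sigma}x\in\bigcap_aT^{-q_a(n)}U_{\sigma(a)}$ for all $\sigma$. So the $k$-tuples in this fibre are independent along $q_1,\ldots,q_e$. As $\pi_*\mu=m$, this proves case (c).

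For case (b) it remains to check that $s=d$ is characteristic for $P$. Averaging first over the $l_\sigma$ gives
\[
\Lambda=\int f_0\dd\mu\cdot\E_n\prod_\sigma J_\sigma(n),\qquad
J_\sigma(n)=\int\prod_af_{\sigma,a}\circ T^{q_a(n)}\dd\mu.
\]
This vanishes if $f_0\perp L^2(\mathcal Z_d)$. Suppose that $f_{\sigma,a}\perp L^2(\mathcal Z_d)$, where $q_a$ involves the variables $\vec n=(n_{i,1},\ldots,n_{i,d})$. Fix all the other variables. Then $J_\sigma=\int\prod_{\epsilon\subseteq[d]}h_\epsilon\circ T^{\vec n\cdot\epsilon}\dd\mu$ for bounded functions $h_\epsilon$, one of which is $f_{\sigma,a}$. By the ergodic theorem,
\[
\E_{\vec n}J_\sigma^2=\E_{\vec n,l}\int\prod_{\epsilon\subseteq[d]}(h_\epsilon\circ T^{\vec n\cdot\epsilon})(h_\epsilon\circ T^{\vec n\cdot\epsilon+l})\dd\mu.
\]
This is a cubic average of dimension $d+1$, so it is $0$ by Theorem \ref{erg}(2). Averaging over $\vec n$ before the remaining variables gives $\Lambda=0$.
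\end{proof}

\noindent{\bf Claim 2:} If there is no tuple of the stated kind of length $k+1$, then almost every fibre has $j\leqslant k$ points, and $X$ has at most $j$ ergodic measures.

\begin{proof}[Proof of Claim 2]
We argue as in \cite{QY23}. The sets $\{y:|\pi^{-1}(y)|\geqslant i\}$ are $\sigma$-compact and invariant. So $|\pi^{-1}(y)|$ equals a constant $j$ almost everywhere, and $j\leqslant k$ by Claim 1.

Distinct ergodic measures are mutually singular. Hence $j+1$ of them would be carried by pairwise disjoint $\sigma$-compact sets. Each of these sets projects onto a set of full $m$-measure. Almost every fibre would then have at least $j+1$ points, a contradiction.
\end{proof}

The two claims prove Theorem \ref{E}.

\end{document}
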